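# Scaling in thermal convection: Laminar power laws as rigorous upper bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Upper bounds on the Nusselt number $Nu$ between no-slip plates are derived from the Boussinesq equations for two precise versions of a coherent large scale flow. The first covers three-dimensional, time dependent weak solutions. If $K\ge1$ bounds the horizontal wavenumber of the dissipation in the viscous boundary layer, then for $Pr\ge1$

$$Nu\lesssim K^{1/2}Ra^{1/4}Pr^{-1/12}+K^{6/13}Ra^{3/13}+K^{3/5}Ra^{1/5}.$$

For $K\lesssim1$ and $1\le Pr\le Ra^{3/13}$, both laws of the Grossmann–Lohse regime $I_u$, $Nu\sim Ra^{1/4}Pr^{-1/12}$ and $Re\sim Ra^{1/2}Pr^{-5/6}$, thereby become rigorous upper bounds. The second version covers steady rolls of any width with a bounded number of up- and downflows. They obey

$$Nu\lesssim Ra^{5/16}+Ra^{4/11}Pr^{-2/11},$$

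which proves the conjectured bound $Nu\lesssim Ra^{1/3}$ for such rolls when $Pr\ge Ra^{1/6}$. The exponent $1/2$ for completely general flows is not improved.

## I. Introduction

The theory of Grossmann and Lohse (GL) [1] divides the plane of Rayleigh and Prandtl numbers into regimes, each with its own power laws. In the regime $I_u$, where the boundary layers dominate and $Pr\gtrsim1$, it predicts

$$Nu\sim Ra^{1/4}Pr^{-1/12},\qquad Re\sim Ra^{1/2}Pr^{-5/6}.\tag{1}$$

The theory has since been extended, refitted, and revised at very large $Ra$ [2–4]. Its derivation remains heuristic. It assumes a large scale wind, a Blasius layer beneath it, a quasi-steady thermal layer, and the dominance of particular dissipation terms.

Rigorous results are collected in Table I. Choffrut, Nobili and Otto [10] obtained a Prandtl number dependence, but not that of (1). Bounds that improve under extra assumptions on the flow go back to Refs. [12,13]. To our knowledge, none of them yields the exponent $-1/12$.

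| Reference | Setting | Upper bound on $Nu$ |
|---|---|---|
| [5,6] | no-slip, any $Pr$ | $Ra^{1/2}$ |
| [7,8] | no-slip, $Pr=\infty$ | $Ra^{1/3}$ with logarithms (see [9] on their removal) |
| [10] | no-slip, any $Pr$ | $(Ra\ln Ra)^{1/3}+(Ra\ln Ra/Pr)^{1/2}$ |
| [11] | stress-free, e.g. in two dimensions | $Ra^{2/5}$ |

*Table I. Known bounds.*

Steady rolls are the simplest exact realization of a wind. Wen, Goluskin and Doering [14] computed them for $Pr=1$ and found $Nu\sim Ra^{1/3}$ at the best width; see also the asymptotic analysis in [15]. They conjectured that steady solutions obey $Nu\lesssim Ra^{1/3}$. We know of no published bound for steady no-slip rolls beyond those in Table I.

We keep only the assumption of a coherent flow and derive the rest from the dynamical equations. In units of the layer height, the thermal diffusion time and the imposed temperature difference, and with $\sigma=1/Pr$, these read

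$$\sigma(\partial_tu+u\cdot\nabla u)+\nabla p=\Delta u+Ra\,Te_z,\qquad \nabla\cdot u=0,\tag{2}$$

$$\partial_tT+u\cdot\nabla T=\Delta T.\tag{3}$$

We impose $u=0$ on both plates, $T=1$ at $z=0$ and $T=0$ at $z=1$. The fields are horizontally periodic, with arbitrary periods, and $Ra\ge1$.

Section II treats time dependent flows and Section III steady rolls. Section IV compares the exponents with earlier ones, and Section V concludes.

## II. Boundary layer dissipation vs heat transport

### A. Definitions

We consider Leray–Hopf solutions with $0\le T\le1$. Write $u=(u_\parallel,w)$, and let $\nabla_\parallel$ and $\Delta_\parallel$ be the horizontal gradient and Laplacian. The symbol $\lesssim$ denotes an inequality up to an absolute constant.

The brackets $\langle\cdot\rangle$ denote the average over a horizontal plane and over a long time. All estimates are made for a finite averaging time, and the upper limit is taken at the end. Total time derivatives and fixed time shifts then drop out. Put

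$$\|f\|_{p,H}=\Big(\int_0^H\langle|f|^p\rangle\,dz\Big)^{1/p},\qquad \|f\|_p=\|f\|_{p,1}.$$

We use the standard relations (see [10])

$$Nu=\langle wT-\partial_zT\rangle\ \text{ at every height},\qquad \|\nabla T\|_2^2=Nu,\qquad \|\nabla u\|_2^2\le Ra\,(Nu-1).\tag{4}$$

Fix a layer $0<z<\lambda\le1$, and let $D,K>0$ be any numbers such that

$$\|\nabla u\|_{2,\lambda}^2\le D,\qquad \|\nabla\Delta_\parallel u\|_{2,\lambda}^2\le K^4D.\tag{5}$$

Thus $D$ bounds the dissipation in the layer and $K$ its horizontal wavenumber. The GL estimate that horizontal derivatives in the boundary layer scale with the inverse cell height corresponds to $K\sim1$.

By Parseval's identity and the Cauchy–Schwarz inequality, $\|\nabla\nabla_\parallel^mu\|_{2,\lambda}\le K^mD^{1/2}$ for $m=0,1,2$. Since $\partial_zw=-\nabla_\parallel\cdot u_\parallel$, the fields $u$ and $\partial_zw$ both vanish on the plate. Poincaré's inequality in $z$ therefore gives, for every $H\le\lambda$,

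$$\begin{aligned}\|\nabla_\parallel^mu\|_{2,H}&\lesssim HK^mD^{1/2}&&(m=0,1,2),\\ \|\partial_z^i\nabla_\parallel^mw\|_{2,H}&\lesssim H^{2-i}K^{m+1}D^{1/2}&&(m=0,1;\ i=0,1,2).\end{aligned}\tag{6}$$

### B. Decomposition of the heat flux

Let $\chi(z)$ be smooth and decreasing, with $\chi(0)=1$, $\chi=0$ for $z\ge\delta$, $|\chi'|\lesssim\delta^{-1}$ and $|\chi''|\lesssim\delta^{-2}$. Let $\eta=\chi+\zeta$, where $\zeta(x,z,t)$ vanishes on both plates and is bounded in $L^1$ uniformly in time.

Multiply the first relation in (4) by $-\chi'$ and integrate in $z$. Add to this Eq. (3) tested with $\zeta$. The result is

$$Nu=\int_0^1\big\langle\nabla\eta\cdot\nabla T-T(\partial_t\eta+u\cdot\nabla\eta)\big\rangle\,dz.$$

With $|T|\le1$ and $\|\nabla T\|_2^2=Nu$, Young's inequality gives

$$Nu\le\|\nabla\eta\|_2^2+2\|\partial_t\eta+u\cdot\nabla\eta\|_1.\tag{7}$$

The choice $\zeta=0$, together with (6), yields $Nu\lesssim\delta^{-1}+\delta^{3/2}KD^{1/2}$ for all $\delta\le\lambda$. Hence

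$$Nu\lesssim\lambda^{-1}+(K^2D)^{1/5}.\tag{8}$$

This kinematic bound contains no Prandtl number. For $Pr\gg1$ it is too generous, because it lets all the dissipation sit in the thin thermal layer. Rapid oscillations can indeed produce such thin shear layers, but they carry little heat.

We therefore split $w$ into a slow and a fast part. For a time $t_0$ to be chosen, define

$$\tilde w(t)=\frac1{t_0}\int_0^{t_0}w(t+s)\,ds,\qquad \xi(t)=-\int_0^{t_0}\Big(1-\frac s{t_0}\Big)w(t+s)\,ds.$$

Integration by parts gives $\partial_t\xi=w-\tilde w$, so $\xi$ is the displacement caused by the fast part. Following such displacements is a classical device of averaging theory [16].

Take $\zeta=-\chi'\xi$. It is admissible because the kinetic energy is bounded in time. Then

$$\partial_t\eta+u\cdot\nabla\eta=\chi'\tilde w+u\cdot\nabla\zeta.\tag{9}$$

From now on

$$\delta\le h\le\min(\lambda,K^{-1}),\qquad t_0=\sigma h^2,\tag{10}$$

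so that $t_0$ is the viscous diffusion time across a layer of thickness $h$.

### C. Estimate of the fast and slow contributions

**Fast contribution.** The field $\xi$ obeys the estimates (6) for $w$ with an extra factor $t_0$. Therefore

$$\|\partial_z\zeta\|_2\lesssim t_0KD^{1/2},\qquad \|\nabla_\parallel\zeta\|_2\lesssim t_0\delta K^2D^{1/2}.$$

Since $\zeta$ is supported in $z\le\delta$,

$$\|u\cdot\nabla\zeta\|_1\le\|u_\parallel\|_{2,\delta}\|\nabla_\parallel\zeta\|_2+\|w\|_{2,\delta}\|\partial_z\zeta\|_2\lesssim t_0\delta^2K^2D.$$

With $K\delta\le1$, Eqs. (7) and (9) now give

$$Nu\lesssim\delta^{-1}+t_0^2K^2D+t_0\delta^2K^2D+\delta^{-1}\|\tilde w\|_{1,\delta}.\tag{11}$$

**Slow contribution.** We show that, for $0<z\le\lambda$,

$$\langle|\tilde w|\rangle\lesssim z^2\Big[K(D/h)^{1/2}+\sigma K^2h^2D+Ra\,K^2h^2\Big].\tag{12}$$

The three terms represent the shear imposed from above, inertia, and buoyancy. Estimating $\partial_z^2w$ in $L^1$ on horizontal wavenumber bands follows the strategy of [7,10]. Here the estimate is local, and each band has its own layer thickness.

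*Bands.* Let $\mu(k)$ be smooth, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. Put $k_j=2^jK$. Let $P_0$ be the horizontal Fourier multiplier $\mu(k/K)$, and for $j\ge1$ let $P_j$ be $\mu(k/k_j)-\mu(k/k_{j-1})$. The $P_j$ sum to the identity.

Their kernels are periodizations of rescaled Schwartz functions. Hence $P_j$ and $k_j^{-2}\Delta_\parallel P_j$ are bounded on every $L^p$, uniformly in $j$ and in the periods. From (6), using $m=0$ for $j=0$ and $m=1$ otherwise,

$$M_j:=\|\partial_z^2P_jw\|_{2,\lambda}\lesssim2^{-j}KD^{1/2}.\tag{13}$$

Fix $j$ and set

$$f=P_j\tilde w,\qquad H=2^{-3j/2}h.$$

By (10), $k_jH\le1$ and $\sigma/t_0\le H^{-2}$.

*The equation for $f$.* Let $N=u\cdot\nabla u$. The operator $F\mapsto\Delta_\parallel F_z-\partial_z\nabla_\parallel\cdot F_\parallel$ annihilates gradients. Applied to (2), it gives, in the sense of distributions,

$$\sigma\partial_t\Delta w+\sigma(\Delta_\parallel N_z-\partial_z\nabla_\parallel\cdot N_\parallel)=\Delta^2w+Ra\,\Delta_\parallel T.$$

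After applying $P_j$ and the running time average, again denoted by a tilde, this becomes

$$\partial_z^4f=\partial_z^2A+\partial_zB+C,\tag{14}$$

where

$$A=\sigma\partial_tf-2\Delta_\parallel f,\qquad B=-\sigma P_j\nabla_\parallel\cdot\tilde N_\parallel,$$

$$C=\Delta_\parallel\big(\sigma\partial_tf-\Delta_\parallel f+\sigma P_j\tilde N_z-Ra\,P_j\tilde T\big).$$

At almost every horizontal position and time, (14) is an ordinary differential equation on $(0,H)$. It says that $\partial_z^2f-A$ is an affine function of $z$ plus the remainder

$$\int_0^zB\,ds+\int_0^z(z-s)\,C\,ds.$$

The supremum of an affine function is bounded by a constant times the mean of its modulus. Therefore

$$\Big\langle\sup_{z<H}|\partial_z^2f|\Big\rangle\lesssim H^{-1}\|\partial_z^2f\|_{1,H}+\Big\langle\sup_{z<H}|A|\Big\rangle+\|B\|_{1,H}+H\|C\|_{1,H}.\tag{15}$$

*Linear terms.* The first term on the right of (15) is at most $H^{-1/2}M_j$.

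Let $g$ be either $\sigma\partial_tf$ or $\Delta_\parallel f$. Since $\partial_tf=P_j[w(t+t_0)-w(t)]/t_0$, in both cases

$$\|\partial_z^2g\|_{2,H}\lesssim H^{-2}M_j,\qquad g=\partial_zg=0\ \text{ at } z=0.$$

Integrating twice in $z$ gives

$$\Big\langle\sup_{z<H}|g|\Big\rangle\lesssim H^{-1/2}M_j,\qquad H\|\Delta_\parallel g\|_{1,H}\lesssim H^{3/2}k_j^2M_j\le H^{-1/2}M_j.$$

This covers $A$ and the first two terms of $C$.

*Inertial terms.* Pointwise,

$$|\nabla_\parallel\cdot N_\parallel|\lesssim|\nabla_\parallel u|^2+|u||\nabla_\parallel^2u|+|\nabla_\parallel w||\partial_zu|+|w||\partial_z\nabla_\parallel u|,$$

$$|N_z|\le|u||\nabla_\parallel w|+|w||\partial_zw|.$$

The Cauchy–Schwarz inequality and (6) give

$$\|\nabla_\parallel\cdot N_\parallel\|_{1,H}\lesssim H^2K^2D,\qquad \|N_z\|_{1,H}\lesssim H^3K^2D.$$

As $k_jH\le1$, both contribute at most a constant times $\sigma H^2K^2D$ to (15).

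*Buoyancy term.* Since $|T|\le1$, it contributes at most a constant times $Ra\,k_j^2H^2$.

*Summation.* Inserting (13) and the value of $H$, we find that the right side of (15) is bounded by a constant times

$$b_j=2^{-j/4}K(D/h)^{1/2}+2^{-3j}\sigma K^2h^2D+2^{-j}Ra\,K^2h^2.$$

For $z\le H$, two integrations give $\langle|f|\rangle\lesssim z^2b_j$. For $H<z\le\lambda$ the same bound holds, because

$$\langle|f|\rangle\lesssim z^{3/2}M_j\le z^2H^{-1/2}M_j.$$

Summing the three geometric series over $j$ proves (12).

### D. Three regimes

Let $Pr\ge1$. Choose

$$h=\min\Big\{\lambda,\ K^{-1},\ (\sigma KD^{1/2})^{-2/5},\ \big(D^{1/2}/(Ra\,K)\big)^{2/5}\Big\},\tag{16}$$

and abbreviate

$$a=K(D/h)^{1/2},\qquad q=ah^3.$$

The third entry of (16) ensures $\sigma q\le1$, and hence $\sigma K^2h^2D=\sigma qa\le a$. The fourth ensures $Ra\,K^2h^2\le a$. So the bracket in (12) is at most $3a$.

If $q\ge1$, take $\delta=a^{-1/3}$, which satisfies $\delta\le h$. The terms of (11) are then

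$$\begin{aligned}\delta^{-1}&=a^{1/3},& t_0^2K^2D&=\sigma^{1/3}(\sigma q)^{5/3}a^{1/3},\\ t_0\delta^2K^2D&=\sigma q\,a^{1/3},& \delta^{-1}\|\tilde w\|_{1,\delta}&\lesssim a^{1/3}.\end{aligned}$$

Each is $\lesssim a^{1/3}$, since $\sigma\le1$.

If $q<1$, use (8) instead, noting that $(K^2D)^{1/5}=q^{1/15}a^{1/3}$.

In both cases $Nu\lesssim\lambda^{-1}+a^{1/3}$. Inserting (16) gives the first result.

**Theorem 1.** *Let $Pr\ge1$. Every Leray–Hopf solution with $0\le T\le1$ that satisfies (5) obeys*

$$Nu\lesssim\lambda^{-1}+Pr^{-1/15}K^{2/5}D^{1/5}+Ra^{1/15}K^{2/5}D^{2/15}+K^{1/3}(K+\lambda^{-1})^{1/6}D^{1/6}.\tag{17}$$

By (4) we may always take $D=Ra\,Nu$. For the layer we take the viscous boundary layer of regime $I_u$,

$$\lambda=\min\big(1,\ Ra^{-1/4}Pr^{5/12}\big).\tag{18}$$

One of the four terms of (17) is $\gtrsim Nu$. Solving for $Nu$ in each case gives

$$Nu\lesssim\lambda^{-1}+K^{1/2}Ra^{1/4}Pr^{-1/12}+K^{6/13}Ra^{3/13}+K^{2/5}(K+\lambda^{-1})^{1/5}Ra^{1/5}.$$

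By (18),

$$\lambda^{-1}\le1+Ra^{1/4}Pr^{-1/12},\qquad \lambda^{-1/5}Ra^{1/5}\le Ra^{1/5}+Ra^{1/4}Pr^{-1/12}.$$

For $K\ge1$ the terms containing $\lambda$ are thus absorbed by the others.

**Corollary.** *Let $Pr\ge1$, let $\lambda$ be given by (18), and let $K\ge1$ satisfy $\|\nabla\Delta_\parallel u\|_{2,\lambda}^2\le K^4Ra\,Nu$. Then*

$$Nu\lesssim K^{1/2}Ra^{1/4}Pr^{-1/12}+K^{6/13}Ra^{3/13}+K^{3/5}Ra^{1/5}.\tag{19}$$

The three terms correspond to a sheared layer whose thickness $h$ is set by inertia, by buoyancy, and by the horizontal scale $1/K$, respectively.

### E. Range of validity

Condition (5) concerns only the layer next to one plate. The bulk may be turbulent and the time dependence is arbitrary. No velocity profile is assumed, and the flow need not be attached.

The number $K$ is a property of the solution, and we have no a priori bound on it. We also do not prove that solutions with $K\sim1$ and large $Nu$ exist.

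For $Pr<1$, Eq. (8) with $\lambda=Ra^{-1/4}$, $D=Ra\,Nu$ and $K\ge1$ gives $Nu\lesssim K^{1/2}Ra^{1/4}$. The factor $Pr^{1/8}$ of the GL regime $I_l$ is not obtained.

## III. Steady rolls

### A. Definitions

Consider a smooth, steady, two-dimensional solution of period $\Gamma$, with

$$u=(\partial_z\psi,-\partial_x\psi),\qquad \psi=0\ \text{ on the plates}.$$

We call it a *roll solution* if two conditions hold.

1. The stream function $\psi$ is odd in $x$.
2. On every horizontal line, one period splits into at most $n$ intervals on each of which $w$ does not change sign.

A simple pair of rolls has $n=2$. Corner eddies and separated boundary layers are allowed and only increase $n$. In this section constants may depend on $n$, and no assumption like (5) is made.

Put

$$\epsilon=Ra\,Nu,\qquad Y(z)=\int_0^z\langle|\nabla^2\psi|^2\rangle\,dz'.$$

By (4), $Y(1)\le\epsilon$. We may assume that $Nu$ exceeds a large constant, since otherwise the bound below is trivial.

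### B. Two kinematic relations

Test functions that depend on $\psi$ are standard for cellular flows [17]. In (7) take

$$\eta=\chi(z)\,G(\psi/c),\qquad G(s)=\max(0,1-|s|),$$

with $c>0$. Then $u\cdot\nabla\eta=\chi'wG(\psi/c)$. On each interval where $\psi$ is monotone in $x$, we have $\int|w|\,G(\psi/c)\,dx\le c$. Hence

$$\|u\cdot\nabla\eta\|_1\le nc/\Gamma.$$

Let $\psi_c$ be $\psi$ truncated to $[-c,c]$. Integration by parts and Poincaré's inequality in $z$ give

$$\int\chi^2\langle|\nabla\psi_c|^2\rangle\,dz=-\int\big\langle\psi_c\,(\chi^2\Delta\psi+2\chi\chi'\partial_z\psi)\big\rangle\,dz\lesssim c\,\big(\delta Y(\delta)\big)^{1/2}.$$

So (7) becomes

$$Nu\lesssim\delta^{-1}+c/\Gamma+c^{-1}\big(\delta Y(\delta)\big)^{1/2}.$$

Choose $\delta=C_0/Nu$ and $c=\Gamma Nu/C_0$, with $C_0$ large enough that the first two terms are absorbed on the left. This yields

$$\Gamma^2Nu^5\lesssim Y(\delta).\tag{20}$$

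Since $Y(\delta)\le\epsilon$, it follows that

$$\Gamma\lesssim Ra^{1/2}Nu^{-2}.\tag{21}$$

The rolls also cannot be too narrow. By (4) and Poincaré's inequality in $x$,

$$Nu-1=\int_0^1\langle w\,(T-\langle T\rangle)\rangle\,dz\lesssim\Gamma^2\|\partial_xw\|_2\|\partial_xT\|_2\le\Gamma^2Ra^{1/2}Nu.$$

Therefore

$$\Gamma\gtrsim Ra^{-1/4}.\tag{22}$$

### C. Estimate of the dissipation near the plate

The estimate $Y(\delta)\le\epsilon$ would let a narrow roll dissipate all its energy at its ends. The momentum equation restricts this, because the energy must first be carried there. We use the local energy method of Ladyzhenskaya and Solonnikov [18].

Let $\Gamma\le1/8$. For integers $j\ge1$ with $(j+1)\Gamma\le1$, put

$$Y_j=Y(j\Gamma),\qquad E_j=Y_{j+1}-Y_j.$$

Let $\varphi(z)$ decrease smoothly from $1$ on $z\le j\Gamma$ to $0$ on $z\ge(j+1)\Gamma$, with $|\varphi'|\lesssim\Gamma^{-1}$ and $|\varphi''|\lesssim\Gamma^{-2}$.

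The vorticity $\omega=\Delta\psi$ satisfies $\sigma u\cdot\nabla\omega=\Delta\omega-Ra\,\partial_xT$. Multiplying by $\varphi\psi$ and integrating by parts gives

$$\int\langle\nabla^2\psi:\nabla^2(\varphi\psi)\rangle\,dz=Ra\int\varphi\,\langle wT\rangle\,dz-\sigma\int\varphi'\langle\psi w\omega\rangle\,dz.\tag{23}$$

**Viscous term.** Both $\psi$ and $\nabla\psi$ have zero horizontal mean. On each horizontal line their mean squares are therefore bounded by constants times $\Gamma^4\langle|\nabla^2\psi|^2\rangle$ and $\Gamma^2\langle|\nabla^2\psi|^2\rangle$, respectively. The left side of (23) is thus at least $Y_j-C_1E_j$, for a constant $C_1$.

**Buoyancy term.** By (4), $\langle wT\rangle=Nu+\partial_z\langle T\rangle$. Since $T\le1$,

$$\int\varphi\,\partial_z\langle T\rangle\,dz=-1+\int|\varphi'|\langle T\rangle\,dz\le0.$$

The buoyancy term is therefore at most $(j+1)\epsilon\Gamma$.

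**Inertial term.** On the square of side $\Gamma$ that contains the support of $\varphi'$, the embedding $H^2\subset L^\infty$ and the Poincaré inequalities above give $|\psi|\lesssim\Gamma(\Gamma E_j)^{1/2}$. Over the same range of heights, $\int\langle|w\omega|\rangle\,dz\lesssim\Gamma E_j$. The inertial term is thus $\lesssim\sigma(\Gamma E_j)^{3/2}$.

Altogether, with a constant $C_2$,

$$Y_j\le(j+1)\epsilon\Gamma+C_2E_j+C_2\sigma(\Gamma E_j)^{3/2}.\tag{24}$$

There are at least $3/(4\Gamma)$ admissible indices, and the $E_j$ sum to at most $\epsilon$. So there is a first index $j$ with $E_j\le2\epsilon\Gamma$. For this index, $Y_j\ge Y_1+2(j-1)\epsilon\Gamma$. Inserting both facts into (24), the terms proportional to $j$ have a favorable sign, and we obtain

$$Y(\Gamma)\lesssim\epsilon\Gamma+\sigma\Gamma^3\epsilon^{3/2}.\tag{25}$$

### D. Power laws

If $\Gamma>1/8$, then (21) gives $Nu\lesssim Ra^{1/4}$. If $\delta>\Gamma$, then $Nu\lesssim\Gamma^{-1}\lesssim Ra^{1/4}$ by (22).

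In the remaining case $Y(\delta)\le Y(\Gamma)$, and (20) and (25) imply that

$$Nu^4\lesssim Ra/\Gamma\qquad\text{or}\qquad Nu^{7/2}\lesssim\sigma\Gamma Ra^{3/2}.$$

By (22), the first alternative gives $Nu^4\lesssim Ra^{5/4}$. By (21), the second gives $Nu^{11/2}\lesssim\sigma Ra^2$. This proves the second result.

**Theorem 2.** *For every $Pr>0$ and every period $\Gamma$, each roll solution satisfies*

$$Nu\lesssim Ra^{5/16}+Ra^{4/11}Pr^{-2/11},\tag{26}$$

*with a constant that depends only on $n$. In particular, $Nu\lesssim Ra^{1/3}$ if $Pr\ge Ra^{1/6}$.*

## IV. Comparison with earlier results: Scaling exponents

### A. Nusselt number

Table II lists the bound (19) for three values of $K$.

| $K$ | Range of $Pr$ | Bound on $Nu$ | Earlier occurrence of this law |
|---|---|---|---|
| $1$ | $1\le Pr\le Ra^{3/13}$ | $Ra^{1/4}Pr^{-1/12}$ | regime $I_u$ [1] |
| $(Ra\,Pr)^{1/6}$ | $1\le Pr\le Ra^{1/3}$ | $Ra^{1/3}$ | regime $IV_u$ [1] |
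| $K_*=Ra^{1/2}Pr^{-5/6}$ | $1\le Pr\le Ra^{1/3}$ | $(Ra/Pr)^{1/2}$ | [4,10], up to logarithms |

*Table II. Special cases of Eq. (19).*

For $1\le Pr\le Ra^{1/3}$ and $1\le K\le K_*$, Eq. (19) implies

$$Nu\lesssim(Ra/Pr)^{1/2}(K/K_*)^{6/13}.$$

It therefore improves on the bound of [10] whenever $K\ll K_*$.

Read in the other direction, (19) constrains every solution. For $Pr\ge1$, a heat transport $Nu\gtrsim Ra^{1/3}$ requires

$$K\gtrsim\min\{(Ra\,Pr)^{1/6},\ Ra^{2/9}\}.$$

In [1], regime $IV_u$ is derived with a Blasius layer whose lateral scale is the cell height. At asymptotically large $Ra$, the law of that regime cannot hold while the layer stays smooth on that scale.

For $Pr>Ra^{3/13}$ and $K\lesssim1$, Eq. (19) gives $Nu\lesssim Ra^{3/13}$. This is weaker than the exponent $1/5$ predicted for very large $Pr$ in [2].

For roll solutions and every $Pr\ge1$, the bound (26) is at least as strong as the no-slip bounds in Table I. At fixed $Pr$ it lowers the exponent from $1/2$ to $4/11$, which exceeds the computed value $1/3$ [14] by $1/33$. It also extends the range of the $Ra^{1/3}$ bound from $Pr\gtrsim Ra^{1/3}$ to $Pr\ge Ra^{1/6}$, without logarithms. We have not checked whether $n$ stays bounded along the branches computed in [14].

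### B. Reynolds number

GL estimate the boundary layer dissipation as $D=Pr^2Re^{5/2}$ in our units, with $\lambda=Re^{-1/2}$. If (5) holds with these values, with $K=1$ and $Re\ge1$, then Theorem 1 reads

$$Nu\lesssim Re^{1/2}Pr^{1/3}+Ra^{1/15}Pr^{4/15}Re^{1/3}.$$

The first term is their thermal boundary layer relation for large $Pr$. The second is a buoyancy correction.

We can also bound the wind itself. Define $Re=U/Pr$, where $U^2=\langle|u|^2\rangle$ at the height (18). The no-slip condition and (4) give $U^2\le\lambda\,Ra\,Nu$. For $K\lesssim1$ and $1\le Pr\le Ra^{3/13}$, Eq. (19) then yields

$$Nu\lesssim Ra^{1/4}Pr^{-1/12},\qquad Re\lesssim Ra^{1/2}Pr^{-5/6}.$$

All four exponents agree with (1).

## V. Summary and conclusions

The laws of the GL regime $I_u$ hold as rigorous upper bounds for $1\le Pr\le Ra^{3/13}$ under one assumption, horizontal smoothness of the boundary layer. Steadiness, the Blasius profile and the dominance of a particular dissipation term are not needed. The exponent $-1/12$ arises because fast motions transport little heat, while slow shear must extend across the whole viscous layer. As the horizontal scale shrinks, the same inequality passes through the classical law $Ra^{1/3}$ and reaches $(Ra/Pr)^{1/2}$.

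For steady rolls, a bound on the number of up- and downflows replaces smoothness. It leads to the exponent $4/11$ at fixed $Pr$, and to the conjectured $1/3$ for $Pr\ge Ra^{1/6}$.

Both results are upper bounds only, and both assume some coherence of the flow. They do not lower the exponent $1/2$ for arbitrary solutions. Matching lower bounds, the factor $Pr^{1/8}$ at small $Pr$, and the exponent $1/3$ for rolls at fixed $Pr$ are not obtained here.
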